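\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\X}{\mathbb{X}_0}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline{u}}
\newcommand{\ou}{\overline{u}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}}

\begin{document}

\title[The sharp range of global multiplicity]{The Sharp Range of Global Multiplicity for Singular Problems driven by Mixed Local-Nonlocal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

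\begin{abstract}
We determine when the Dirichlet problem
\[
-\Delta_pu+(-\Delta_q)^su=\la u^{-\delta}+u^r,\qquad p>sq,\quad 0<\delta<1,
\]
has two positive solutions for every $\la$ below the extremal parameter. For superlinear subcritical $r$ this is always the case. For critical $r$ it is the case in every smooth bounded domain if and only if
\[
N-sq>(q+1)\frac{N-p}{p}\qquad\text{or}\qquad p^*=q_s^*.
\]
For all other exponents, the problem in a ball has exactly one solution when $\la$ is small. When $p=q=2$ the condition is $N<6-4s$. The proofs rely on a construction of local minimizers that needs no strong comparison principle, on bubbles truncated at a fixed height, and on a Pohozaev inequality for the part of a solution above a given level.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain and let $\la>0$. This paper is concerned with the number of solutions of
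\begin{equation}\tag{$P_\la$}\label{P}
\begin{aligned}
\Lo u:=-\Delta_pu+(-\Delta_q)^su&=\frac{\la}{u^\delta}+u^r=:f_\la(u)\ \text{ in }\Om,\\
u>0\text{ in }\Om,\quad u&=0\ \text{ in }\R^N\setminus\Om.
\end{aligned}
\end{equation}
Throughout, the exponents are real numbers satisfying
\begin{equation}\label{standing}
p,q>1,\quad s,\delta\in(0,1),\quad p>sq,\quad \max\{p,q\}-1<r\le r^*:=\max\{p^*,q_s^*\}-1.
\end{equation}
Here $p^*=\frac{Np}{N-p}$ and $q_s^*=\frac{Nq}{N-sq}$, each read as $\infty$ if its denominator is not positive. In the critical case $r=r^*$ we therefore have $sq<p<N$.

For the concave-convex problem driven by the Laplacian, Ambrosetti, Brezis and Cerami \cite{ABC} proved that two positive solutions exist for every $\la$ below the extremal parameter. This property is called \emph{global multiplicity}. Haitao \cite{H} established it for singular nonlinearities. The $p$-Laplacian was treated by Garc\'ia Azorero and Peral \cite{GP} and, in the singular case, by Giacomoni, Schindler and Tak\'a\v{c} \cite{GST}.

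For mixed operators with critical growth, much of the literature places a small coefficient in front of the nonlocal term; see \cite{BV1,BV2,BBD1}. Without such a coefficient, Biagi and Vecchi \cite{BV1} obtained global multiplicity for $p=q=2$, $N=3$ and $s<\frac12$. A singular problem with a critical Choquard term is studied in \cite{AGS}. The most general results we know for \eqref{P} are due to Dhanya and Pramanik \cite{DP}, who work under \eqref{standing} and prove global multiplicity in two situations:
\begin{itemize}
\item $r<r^*$, and either $p=q=2$, or $q\ge2$ and $s<1-\frac1q$;
\item $r=r^*$, $2\le q\le p$, $\frac{3N}{N+3}<p<3$, $s<1-\frac1q$ and $N-sq>q\frac{N-p}{p}+\frac{N-p}{p-1}$.
\end{itemize}
It is natural to ask whether global multiplicity holds in the whole range \eqref{standing}. We show that it does not, and we find exactly where it does.

We work in $\X=W^{1,p}_0(\Om)\cap W^{s,q}_0(\Om)$, with functions extended by zero, and write
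\[
[v]^q=\iint_{\R^{2N}}\frac{|v(x)-v(y)|^q}{|x-y|^{N+sq}}\,dx\,dy,\qquad E(v)=\frac1p\|\nabla v\|_p^p+\frac1q[v]^q.
\]
The norm of $\X$ is $\|v\|=\|\nabla v\|_p+[v]$, and $\Lo=E'$.

\begin{definition}
A \emph{solution} of \eqref{P} is a function $u\in\X$ whose essential infimum on each compact subset of $\Om$ is positive and which satisfies $\langle\Lo u,\varphi\rangle=\int_\Om f_\la(u)\varphi\,dx$ for all $\varphi\in C_c^\infty(\Om)$. We set $\Lambda=\sup\{\la>0:\eqref{P}\text{ has a solution}\}$.
\end{definition}

As in \cite{DP}, one has $0<\Lambda<\infty$; see Lemma \ref{Lambda}. Our first result removes every additional hypothesis below the critical exponent.

\begin{theorem}[Global multiplicity in the subcritical case]\label{Tsub}
If $r<r^*$, then \eqref{P} has at least two solutions for every $\la\in(0,\Lambda)$.
\end{theorem}

At the critical exponent the answer is governed by the condition
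\begin{equation}\tag{$H$}\label{Hyp}
N-sq>(q+1)\frac{N-p}{p}\qquad\text{or}\qquad p^*=q_s^*.
\end{equation}

\begin{theorem}[Global multiplicity in the critical case]\label{Tcrit}
If $r=r^*$ and \eqref{Hyp} holds, then \eqref{P} has at least two solutions for every $\la\in(0,\Lambda)$.
\end{theorem}

\begin{theorem}[Failure of global multiplicity]\label{Tuniq}
If $r=r^*$, \eqref{Hyp} fails and $\Om$ is a ball, then there is $\la_0>0$ such that \eqref{P} has exactly one solution for every $\la\in(0,\la_0)$.
\end{theorem}

Thus, under \eqref{standing}, \emph{global multiplicity holds in every smooth bounded domain if and only if $r<r^*$ or \eqref{Hyp} holds.} For $p=q$, condition \eqref{Hyp} reads $N<p+p^2(1-s)$. For $p=q=2$ it reads $N<6-4s$, which means $s<\frac34$, $s<\frac12$ and $s<\frac14$ in dimensions $3$, $4$ and $5$, respectively. We do not determine the number of solutions in other domains, or for larger $\la$, when \eqref{Hyp} fails.

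The closest precedent for this dichotomy is the work of Naito and Sato \cite{NS} on $-\Delta u+cu=u^{2^*-1}+\la g(x)$ with $c>0$. There the behaviour changes in dimension six, which formally corresponds to $s=0$. The number $6-4s$ also occurs in \cite{BBD2}, in connection with compactness for a non-singular mixed problem.

The proofs are unchanged if the nonlocal term is multiplied by a fixed $\epsilon>0$. So for $-\Delta+\epsilon(-\Delta)^s$ in a ball with $N\ge6-4s$, the solution is unique for $\la<\la_0(\epsilon)$. In statements giving two solutions for small $\epsilon$ and small $\la$, such as \cite[Theorem 1.2]{BV1}, the bound on $\epsilon$ must therefore be allowed to depend on $\la$ in these dimensions.

\subsection{Local minimizers and truncated bubbles}

Let $\ul=\ul_\la$ be the solution of the purely singular problem $\Lo u=\la u^{-\delta}$. As in \cite{GST,DP}, we use the functional
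\[
J(v)=E(v)-\int_\Om\int_0^{v(x)}h(x,t)\,dt\,dx,\qquad h(x,t)=f_\la\big(\max\{t,\ul(x)\}\big).
\]
The subcritical restrictions in \cite{DP} come from a Hopf-type strong comparison principle, which is used to produce a local minimizer. We bypass it by observing that a strict supersolution remains a supersolution when a small constant is added to it.

\begin{theorem}[Local minimizer]\label{Tmin}
Let $0<\la<\la'$. Suppose that $\ou\in\X$ is Lipschitz, positive in $\Om$, and satisfies $\langle\Lo\ou,\varphi\rangle\ge\int_\Om f_{\la'}(\ou)\varphi\,dx$ for all $0\le\varphi\in\X$. Then \eqref{P} has a solution $u_\la\le\ou$ which is a local minimizer of $J$ in $\X$.
\end{theorem}

In the critical case we add a bubble to $u_\la$ and use their interaction to lower the energy, following \cite{Tar,ABC}. The bubble is cut off at a fixed height rather than at a fixed radius; truncations by height also appear in \cite{MPSY}. Its support then shrinks to a point, and the expansions of \cite{GP}, which restrict $p$, are no longer needed.

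\subsection{Symmetry and a Pohozaev inequality}

In the critical case we put
\[
a=\frac{N-p}{p},\qquad b=\frac{N-sq}{q},\qquad \beta=\min\{a,b\},\qquad\text{so that}\quad r+1=\frac N\beta .
\]
Condition \eqref{Hyp} says that $q(b-a)>a$ or $a=b$. Theorem \ref{Tuniq} rests on the following result.

\begin{theorem}\label{Tpoh}
Let $\Om$ be a ball centred at the origin and let $u$ solve \eqref{P}.
\begin{itemize}
\item[(a)] The function $u$ is radial and nonincreasing.
\item[(b)] If $r=r^*$, then for every $k>0$ the function $w_k=(u-k)^+$ satisfies
\[
(a-\beta)\|\nabla w_k\|_p^p+(b-\beta)[w_k]^q\le\int_{\{u>k\}}\big(\beta ku^r+N\la k^{-\delta}w_k\big)\,dx.
\]
\end{itemize}
\end{theorem}

Part (a) is proved by moving planes. We combine polarization with a weak form of an idea of Chen and Li \cite{CL}: near the plane, the nonlocal term gives a gain that is linear in the distance to the plane. See \cite{Bi} for earlier symmetry results on mixed singular equations. Part (b) is obtained by comparing a function with its dilations, as in Ros-Oton and Serra \cite{RS}, except that we dilate only the part of $u$ above the level $k$.

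Section \ref{S2} collects basic inequalities, and Section \ref{S3} proves Theorem \ref{Tmin}. Theorems \ref{Tsub} and \ref{Tcrit} are proved in Section \ref{S4}, and Theorems \ref{Tpoh} and \ref{Tuniq} in Section \ref{S5}. The appendices deal with the limit problem and with boundedness of solutions.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $d(x)=\operatorname{dist}(x,\partial\Om)$, $B_R=\{|x|<R\}$ and $p'=p/(p-1)$.
\item $Dv(x,y)=v(x)-v(y)$ and $d\nu=|x-y|^{-N-sq}dx\,dy$.
\item $c$ and $C$ are positive constants that may change from line to line, and $A\sim B$ means $cB\le A\le CB$.
\end{itemize}

\section{Comparison and energy inequalities}\label{S2}

The space $\X$ is reflexive and $C_c^\infty(\Om)$ is dense in it. It embeds in $L^{r+1}(\Om)$, compactly if $r<r^*$. By the local or the fractional Sobolev inequality, there is $m\in\{p,q\}$ such that
\begin{equation}\label{sob}
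\|v\|_{r+1}^m\le CE(v)\quad\text{for all }v\in\X,\qquad\text{and }m<r+1.
\end{equation}
If $g$ is nondecreasing and $1$-Lipschitz with $g(0)=0$, then
\begin{equation}\label{trunc}
\|\nabla g(v)\|_p^p+[g(v)]^q\le\langle\Lo v,g(v)\rangle.
\end{equation}
The weak comparison principle states that $\langle\Lo v-\Lo w,(v-w)^+\rangle\le0$ implies $v\le w$, for $v,w\in\X$. It follows from the strict monotonicity of the two integrands.

For real numbers $A'\le A$ and $B\le B'$ we have
\begin{equation}\label{four}
|A-B|^q+|A'-B'|^q-|A'-B|^q-|A-B'|^q=q(q-1)\int_{A'}^A\!\int_B^{B'}|\xi-\eta|^{q-2}d\eta\,d\xi\ge0.
\end{equation}
This gives the well-known submodularity of the energy (cf.\ \cite{GM}),
\begin{equation}\label{submod}
E(\max\{v,w\})+E(\min\{v,w\})\le E(v)+E(w).
\end{equation}

We also use two elementary bounds. If $v$ is bounded and Lipschitz on $\R^N$, then for every measurable set $A$,
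\begin{equation}\label{lip}
\int_A|\nabla v|^p+\iint_{\{x\in A\text{ or }y\in A\}}|Dv|^q\,d\nu\le C_v|A|.
\end{equation}
If $\zeta$ is Lipschitz, vanishes outside a ball of radius $R$ and satisfies $|\nabla\zeta|\le T/R$, then scaling gives
\begin{equation}\label{cut}
\|\nabla\zeta\|_p^p\le CT^pR^{N-p},\qquad[\zeta]^q\le CT^qR^{N-sq}.
\end{equation}

Let $u$ be a solution and $\varphi\in C_c^\infty(\Om)$. By mollification, $\int f_\la(u)|\varphi|=\langle\Lo u,|\varphi|\rangle\le C\|\varphi\|$. By density and Fatou's lemma, every $\varphi\in\X$ is therefore an admissible test function.

The only regularity theory we need is the following result of Dhanya, Giacomoni and Jana \cite[Theorem 3 and Remark 1]{DGJ}, in the form used in \cite[Section 3]{DP}.

\begin{proposition}[\cite{DGJ}]\label{reg}
Let $p,q>1$, $p>sq$, $0<\delta<1$ and $\la>0$. The problem $\Lo u=\la u^{-\delta}$ has a unique positive solution $\ul_\la\in\X$, and $\ul_\la\sim d$ in $\Om$. If $0\le g\in L^\infty(\Om)$, then every positive solution $u\in\X$ of $\Lo u=\la u^{-\delta}+g$ lies in $C^{1,\alpha}(\overline\Om)$ for some $\alpha\in(0,1)$.
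\end{proposition}

Solutions of \eqref{P} are bounded by Lemma \ref{bdd}. Hence they belong to $C^1(\overline\Om)$ and are Lipschitz on $\R^N$.

\begin{lemma}\label{obst}
If $u$ solves \eqref{P} and $0\le\zeta\in\X$, then
\[
E(\min\{u,\zeta\})+\int_\Om f_\la(u)(\zeta-u)^+\le E(\zeta).
\]
\end{lemma}

\begin{proof}
By convexity, $\langle\Lo u,(\zeta-u)^+\rangle\le E(\max\{u,\zeta\})-E(u)$. Now apply \eqref{submod}.
\end{proof}

\section{Local minimizers and the first solution}\label{S3}

Write $h(x,t)=(t^+)^r+g(x,t)$, so that $0\le g\le Cd^{-\delta}$. Then
\begin{equation}\label{Jsplit}
J(v)=E(v)-\frac1{r+1}\|v^+\|_{r+1}^{r+1}-\mathcal G(v),\qquad \mathcal G(v)=\int_\Om\int_0^{v}g(x,t)\,dt\,dx.
\end{equation}
Since $\delta<1$, Hardy's inequality and Rellich's theorem show that $\X$ embeds compactly in $L^1(\Om;d^{-\delta}dx)$. Hence $\mathcal G$ is Lipschitz and of class $C^1$, and both $\mathcal G$ and $\mathcal G'$ send weakly convergent sequences to strongly convergent ones.

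Let $v$ be a critical point of $J$. On $\{v<\ul\}$ we have $h(x,v)\ge\la\ul^{-\delta}$, so $v\ge\ul$ by weak comparison. Thus \emph{every critical point of $J$ solves \eqref{P}.}

\begin{proof}[Proof of Theorem \ref{Tmin}]
By weak comparison, $\ou\ge\ul$. Put $M=\|\ou\|_\infty$ and $2\sigma=(\la'-\la)M^{-\delta}$. Choose $\ep>0$ such that $(t+2\ep)^r\le t^r+\sigma$ on $[0,M]$. Then
\begin{equation}\label{gap}
\la\ou^{-\delta}+(\ou+2\ep)^r\le f_{\la'}(\ou)-\sigma\quad\text{in }\Om.
\end{equation}

\step{Step 1: A minimizer below $\ou+\ep$.}
Define $\tilde J$ like $J$, with $h$ replaced by $\tilde h(x,t)=h(x,\min\{t,\ou+\ep\})$. Since $0\le\tilde h\le Cd^{-\delta}$, the functional $\tilde J$ has a global minimizer $u_\la$, and $\Lo u_\la=\tilde h(x,u_\la)$. By \eqref{gap}, $\tilde h(x,t)\le f_{\la'}(\ou)$ for $t>\ou$. So $u_\la\le\ou$ by weak comparison. It follows that $u_\la$ is a critical point of $J$ and that
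\begin{equation}\label{below}
J(v)\ge J(u_\la)\quad\text{for all }v\in\X\text{ with }v\le\ou+\ep.
\end{equation}

\step{Step 2: The part above $\ou+\ep$.}
Given $v\in\X$, set $z=(v-\ou-\ep)^+$ and $\omega=(z-\ep)^+$. We apply \eqref{submod} to $v$ and $\ou+\ep$. Since $E$ is unchanged by adding constants, we get
\[
E(v)-E(v-z)\ge E(\ou+z)-E(\ou)=:\langle\Lo\ou,z\rangle+\mathcal B .
\]
By \eqref{below}, $J(v-z)\ge J(u_\la)$. Therefore
\[
J(v)-J(u_\la)\ge\mathcal B+\int_\Om\int_0^{z}\big(f_{\la'}(\ou)-f_\la(\ou+\ep+t)\big)\,dt\,dx.
\]
We have $(A+y)^r-A^r\le\frac\sigma2+Cy^r$ for $0\le A\le M+2\ep$ and $y\ge0$. Together with \eqref{gap}, this shows that the integrand is at least $\frac\sigma2-C((t-\ep)^+)^r$. Consequently
\begin{equation}\label{st2}
J(v)-J(u_\la)\ge\mathcal B+\frac{\sigma\ep}2|\{\omega>0\}|-C\|\omega\|_{r+1}^{r+1}.
\end{equation}

\step{Step 3: A lower bound for $\mathcal B$.}
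For every $\ell>1$,
\[
\tfrac1\ell|\xi+\eta|^\ell-\tfrac1\ell|\xi|^\ell-|\xi|^{\ell-2}\xi\cdot\eta\ge\max\{0,\ c|\eta|^\ell-C|\xi|^\ell\}.
\]
We use the second lower bound at points of $\{\omega>0\}$ and at pairs with at least one point in that set. Elsewhere we use the first. Since $|Dz|\ge|D\omega|$, estimate \eqref{lip} for $\ou$ gives
\[
\mathcal B\ge\max\{0,\ c_1E(\omega)-C_1|\{\omega>0\}|\}\ge\theta\big(c_1E(\omega)-C_1|\{\omega>0\}|\big)\quad\text{for all }\theta\in(0,1].
\]
Take $\theta$ with $\theta C_1\le\sigma\ep/2$. Then \eqref{st2} and \eqref{sob} yield
\[
J(v)-J(u_\la)\ge c\|\omega\|_{r+1}^m-C\|\omega\|_{r+1}^{r+1}.
\]
Since $\omega\le|v-u_\la|$ and $m<r+1$, the right-hand side is nonnegative when $\|v-u_\la\|$ is small.
\end{proof}

\begin{lemma}\label{Lambda}
We have $0<\Lambda<\infty$. For every $\la\in(0,\Lambda)$, problem \eqref{P} has a solution $u_\la$ that is a local minimizer of $J$.
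\end{lemma}

\begin{proof}
Let $\ou=\ul_{2\la'}$. By Lemma \ref{bdd}(b) and $r>p-1$, we have $\ou^{\,r+\delta}\le\la'$ when $\la'$ is small. Then $\Lo\ou=2\la'\ou^{-\delta}\ge f_{\la'}(\ou)$, and Theorem \ref{Tmin} gives $\Lambda>0$. If $\la<\Lambda$, we apply Theorem \ref{Tmin} with $\ou$ a solution for some $\la'>\la$.

To bound $\Lambda$, fix a ball $B\Subset\Om$, a function $0\le\phi\in C_c^\infty(\Om)$ equal to $1$ on $B$, and $\gamma\in(\max\{p,q\},r+1)$. For a solution $u$ and $T\ge1$, Lemma \ref{obst} with $\zeta=T\phi$ gives
\[
\int_Bf_\la(u)(T-u)^+\le CT^{\max\{p,q\}}.
\]
Multiplying by $T^{-\gamma-1}$ and integrating over $T\ge1$, we get $\int_Bf_\la(u)(1+u)^{1-\gamma}\le C$, with $C$ independent of $u$ and $\la$. But $\inf_{t>0}f_\la(t)(1+t)^{1-\gamma}\to\infty$ as $\la\to\infty$.
\end{proof}

\section{Existence of a second solution}\label{S4}

In this section $\la\in(0,\Lambda)$ is fixed and $u_\la$ is given by Lemma \ref{Lambda}. Whenever $r=r^*$ we assume \eqref{Hyp}, so that $a\le b$ and $r+1=p^*$.

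We first describe the limit problem in the critical case. Put $\kappa=0$ if $a<b$ and $\kappa=1$ if $a=b$. Let $\mathcal D$ be the space of $v\in L^{p^*}(\R^N)$ with $\nabla v\in L^p$ and, if $\kappa=1$, with $[v]<\infty$. Define
\[
I(v)=\frac1p\|\nabla v\|_p^p+\frac\kappa q[v]^q-\frac1{p^*}\|v\|_{p^*}^{p^*},\qquad c_\infty=\inf_{v\in\mathcal D\setminus\{0\}}\ \max_{t\ge0}I(tv)>0.
\]
Each term of $I$ is invariant under $v\mapsto\ep^{-a}v(\cdot/\ep)$. Since $p,q<p^*$, for $v\ne0$ the function $t\mapsto I(tv)$ has a unique critical point in $(0,\infty)$, which is its strict maximum.

\begin{proposition}\label{ground}
There is a nonnegative, radial, nonincreasing $U\in\mathcal D$ with $I'(U)=0$ and $I(U)=c_\infty$.
\end{proposition}

For $\kappa=0$ this is the Aubin--Talenti function $U=C(1+|x|^{p'})^{-a}$; see \cite{Tal}. For $\kappa=1$, ground states were obtained by Gupta, Malhotra and Sreenadh \cite{GMS}. Appendix \ref{AppA} gives a short proof of the statement in the form we need.

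\begin{lemma}\label{PS}
Let $J(v_n)\to c$ and $J'(v_n)\to0$. Then a subsequence converges weakly to a critical point $v$ of $J$. The convergence is strong if $r<r^*$, or if $r=r^*$ and $c<J(v)+c_\infty$.
\end{lemma}

\begin{proof}
By \eqref{Jsplit},
\[
J(v_n)-\frac1{r+1}\langle J'(v_n),v_n\rangle\ge c_1E(v_n)-C\|v_n\|
\]
for some $c_1>0$. So $(v_n)$ is bounded, and we may assume that $v_n\to v$ weakly and a.e. Put $z_n=v_n-v$.

Following \cite{BM}, we test with $\varphi_n=\max\{-1,\min\{z_n,1\}\}$. This sequence tends to $0$ weakly in $\X$ and strongly in $L^{r+1}$, so $\langle\Lo v_n-\Lo v,\varphi_n\rangle\to0$. The local and the nonlocal integrands in this expression are both nonnegative. Hence the local one tends to $0$ in $L^1$, and $\nabla v_n\to\nabla v$ a.e.\ along a subsequence. It follows that $J'(v)=0$.

Let $A_n=\|\nabla z_n\|_p^p$, $B_n=[z_n]^q$ and $C_n=\|z_n^+\|_{r+1}^{r+1}$. We may assume $A_n\to A$ and $B_n\to B$. Applying the Brezis--Lieb lemma \cite{BL} to $\langle J'(v_n),v_n\rangle$ and to $J(v_n)$, we obtain
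\[
C_n\to A+B,\qquad c-J(v)=\frac Ap+\frac Bq-\frac{A+B}{r+1}.
\]
If $r<r^*$, then $C_n\to0$ and the convergence is strong. If $r=r^*$ and $A+B>0$, then
\[
c_\infty\le\max_{t\ge0}I(tz_n^+)\le\max_{t\ge0}\Big(\frac{t^p}pA_n+\frac{t^q}qB_n-\frac{t^{r+1}}{r+1}C_n\Big)\longrightarrow c-J(v),
\]
because the limiting function of $t$ is maximal at $t=1$.
\end{proof}

\begin{lemma}\label{energy}
Let $r=r^*$ and assume \eqref{Hyp}. There are $W\in\X$ and $T>1$ such that
\[
J(u_\la+TW)<J(u_\la),\qquad\max_{0\le t\le T}J(u_\la+tW)<J(u_\la)+c_\infty.
\]
\end{lemma}

\begin{proof}
Write $u=u_\la$. We may assume that $0\in\Om$ and that $u\ge c_0>0$ near $0$. Fix $T>1$ with $I(TU)\le-1$, and put
\[
k=\frac{c_0}{2T},\qquad U_\ep=\ep^{-a}U(\cdot/\ep),\qquad W=(U_\ep-k)^+,\qquad\mu=\int_{\{U_\ep>k\}}U_\ep^r .
\]
Let $\rho(t)$ be the radius of the ball $\{U_\ep>t\}$, and let $\rho=\rho(k)$. All limits below are taken as $\ep\to0$, and all constants are independent of $\ep$. We show that the energy gain is of order $\mu$, while every error is $o(\mu)$.

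\step{Step 1: Level sets of the bubble.}
Let $Z_t=\min\{U_\ep,t\}$. Then $\|Z_k\|_{p^*}=\|\min\{U,k\ep^a\}\|_{p^*}\to0$. Hence $\rho\to0$, so $W\in\X$ for small $\ep$, and $\mu\to0$ by H\"older's inequality. Also
\begin{equation}\label{mulow}
\mu=\ep^a\int_{\{U>k\ep^a\}}U^r\ge c\,\ep^a .
\end{equation}
As in \cite{V}, we test $I'(U_\ep)=0$ with truncations. For $t\ge k$,
\[
\|\nabla Z_t\|_p^p+\kappa[Z_t]^q\le\|Z_k\|_{p^*}^{p^*}+t\mu .
\]
For $t=k$, the Sobolev inequality and the smallness of $\|Z_k\|_{p^*}$ give $\|Z_k\|_{p^*}^p\le C\mu$. Thus $\|Z_k\|_{p^*}^{p^*}=o(\mu)$. Using the two Sobolev inequalities once more, we find, for all $t\ge k$,
\begin{equation}\label{levels}
\|\nabla Z_t\|_p^p+\kappa[Z_t]^q\le Ct\mu,\qquad t^{p-1}\rho(t)^{N-p}+\kappa\,t^{q-1}\rho(t)^{N-sq}\le C\mu .
\end{equation}
In particular,
\begin{equation}\label{small}
\rho^N=o(\mu),\qquad\int_{\{U_\ep\le k\}}U_\ep^{p^*}=o(\mu).
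\end{equation}

\step{Step 2: If $\kappa=0$, then $[W]^q=o(\mu)$.}
Here $U$ is explicit. We have $|\nabla U|\le C(1+|x|)^{-ap'-1}$ and $\rho\sim\ep^{1/p}$. Let $R_i=2^i\ep$, and let $n=O(|\log\ep|)$ be the first index with $R_n\ge\rho$. Write $W=\sum_{i=0}^nV_i$, where $V_i$ is radial, vanishes outside $B_{R_i}$, and has gradient $\nabla W$ on $B_{R_i}\setminus B_{R_{i-1}}$ and $0$ elsewhere. (For $i=0$ the inner ball is omitted.) By \eqref{cut},
\[
[V_i]\le C\ep^{-a}2^{-iap'}R_i^{\,b}.
\]
This bound is geometric in $i$, so it is largest at $i=0$ or at $i=n$. Since $2^n\sim\ep^{-1/p'}$, we obtain
\[
[W]^q\le C|\log\ep|^q\big(\ep^{q(b-a)}+\ep^{(N-sq)/p}\big).
\]
The first exponent exceeds $a$ by \eqref{Hyp}, and the second exceeds $a$ because $p>sq$. The claim follows from \eqref{mulow}.

\step{Step 3: Interaction terms.}
We claim that
\begin{equation}\label{cross}
\int|\nabla W|^{p-1}=o(\mu),\qquad Y:=\iint|DW|^{q-1}|Du|\,d\nu=o(\mu).
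\end{equation}
For $j\ge0$ put $t_j=2^jk$, $\rho_j=\rho(t_j)$ and $W_j=\min\{(U_\ep-t_j)^+,t_j\}$. Then $W=\sum_jW_j$, and $W_j$ is a $1$-Lipschitz function of $Z_{t_{j+1}}$. By \eqref{levels}, $\rho_j\le C\mu^{1/(N-p)}2^{-j(p-1)/(N-p)}$. Hence $\sum_j\rho_j^\theta\to0$ for each $\theta>0$. H\"older's inequality and \eqref{levels} give
\[
\int|\nabla W_j|^{p-1}\le C(t_j\mu)^{1-1/p}\rho_j^{N/p}\le C\mu\rho_j .
\]
Summing over $j$ proves the first estimate in \eqref{cross}.

If $\kappa=0$, then $Y\le[W]^q+C\rho^N=o(\mu)$ by Young's inequality, \eqref{lip}, \eqref{small} and Step 2. If $\kappa=1$, then H\"older's inequality, \eqref{lip} and \eqref{levels} give
\[
Y_j:=\iint|DW_j|^{q-1}|Du|\,d\nu\le C(t_j\mu)^{1-1/q}\rho_j^{N/q}\le C\mu\rho_j^s .
\]
With $\vartheta=\max\{1,q-1\}$ we have $Y^{1/\vartheta}\le\sum_jY_j^{1/\vartheta}$. So $Y=o(\mu)$ in this case too.

\step{Step 4: Conclusion.}
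Let $0\le t\le T$. We use the inequality $|\xi+\eta|^\ell\le|\xi|^\ell+C(|\xi|^{\ell-1}|\eta|+|\eta|^\ell)$, with $\xi$ coming from $tW$ and $\eta$ from $u$. We apply it at points of $B_\rho$ and at pairs with a point in $B_\rho$. By \eqref{lip} and Steps 1--3,
\[
E(u+tW)\le E(u)+E(tW)+o(\mu)\le E(u)+\frac{t^p}p\|\nabla U\|_p^p+\frac{\kappa t^q}q[U]^q+o(\mu).
\]
On $B_\rho$ we have $u+tW\ge tU_\ep+c_0/2$. Hence, by convexity and \eqref{small},
\[
\frac1{p^*}\int_{B_\rho}\big((u+tW)^{p^*}-u^{p^*}\big)\ge\frac{t^{p^*}}{p^*}\|U\|_{p^*}^{p^*}+\frac{c_0}2t^r\mu-o(\mu).
\]
Since $\mathcal G(u+tW)\ge\mathcal G(u)$, we conclude that, uniformly in $t\in[0,T]$,
\[
J(u+tW)\le J(u)+I(tU)-\frac{c_0}2t^r\mu+o(\mu).
\]
On $[0,\frac12]$ we have $I(tU)\le I(U/2)<c_\infty$. On $[\frac12,T]$ we have $I(tU)\le c_\infty$, and the negative term dominates the error. Finally, $I(TU)\le-1$. Both assertions follow for small $\ep$.
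\end{proof}

\begin{proof}[Proof of Theorems \ref{Tsub} and \ref{Tcrit}]
Suppose that $u_\la$ is the only critical point of $J$, and put $c_\infty=\infty$ if $r<r^*$. By Lemma \ref{PS}, every Palais--Smale sequence at a level below $J(u_\la)+c_\infty$ has a subsequence converging strongly to $u_\la$.

Choose $R>0$ such that $J(v)\ge J(u_\la)$ whenever $\|v-u_\la\|\le2R$. Then
\[
\inf_{\|v-u_\la\|=R}J(v)>J(u_\la).
\]
Indeed, otherwise Ekeland's principle on the ball of radius $2R$ would give a Palais--Smale sequence at level $J(u_\la)$ with $\|v_n-u_\la\|\to R$.

There is $e\in\X$ with $J(e)<J(u_\la)$ such that $J<J(u_\la)+c_\infty$ on the segment from $u_\la$ to $e$. For $r<r^*$ this follows from $r+1>\max\{p,q\}$, and for $r=r^*$ it is Lemma \ref{energy}. The mountain pass theorem then gives a Palais--Smale sequence at a level in $(J(u_\la),J(u_\la)+c_\infty)$. No subsequence of it can converge to $u_\la$, which is a contradiction. Hence $J$ has a second critical point, and it solves \eqref{P}.
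\end{proof}

\section{Non-existence of a second solution}\label{S5}

From now on $\Om=B_{R_0}$. We will use that $f_\la$ is decreasing on $(0,t_\la]$, where
\[
t_\la=(\delta\la/r)^{1/(r+\delta)}.
\]

\begin{proof}[Proof of Theorem \ref{Tpoh}(a)]
For $\tau>0$ let $H_\tau=\{x_1>\tau\}$, let $x^\tau$ be the reflection of $x$ in $\partial H_\tau$, and put
\[
u_\tau(x)=u(x^\tau),\qquad\omega_\tau=(u-u_\tau)^+\mathbf 1_{H_\tau}.
\]
It suffices to prove that $\omega_\tau=0$ for all $\tau>0$, since the same argument applies in every direction. This is clear for $\tau\ge R_0$.

\step{Step 1: An integral inequality.}
The function $\varphi(x)=\omega_\tau(x)-\omega_\tau(x^\tau)$ lies in $\X$. The function $u-\varphi$ is the polarization of $u$: it equals $\min\{u,u_\tau\}$ on $H_\tau$ and $\max\{u,u_\tau\}$ elsewhere. In particular, $\|\nabla(u-\varphi)\|_p=\|\nabla u\|_p$. Splitting $\R^{2N}$ according to the four pairs of half-spaces, we find
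\[
[u]^q-[u-\varphi]^q=2\int_{\{\omega_\tau>0\}}\int_{H_\tau\cap\{u<u_\tau\}}\Big(\frac1{|x-y|^{N+sq}}-\frac1{|x-y^\tau|^{N+sq}}\Big)\Psi\,dy\,dx .
\]
Here $\Psi\ge0$ is the quantity \eqref{four} with $(A,A',B,B')=(u(x),u_\tau(x),u(y),u_\tau(y))$.

Fix $\tau_0\in(0,R_0)$ and a small ball $B^*$ around $(R_0+\tau_0/2)e_1$. For $\tau$ near $\tau_0$ we have $u=0$ and $u_\tau\ge c$ on $B^*$. Since $u$ is bounded, \eqref{four} gives $\Psi\ge c\,\omega_\tau(x)$ for $y\in B^*$. Moreover,
\[
|x-y^\tau|^2-|x-y|^2=4(x_1-\tau)(y_1-\tau).
\]
So the difference of the kernels is nonnegative on $H_\tau\times H_\tau$, and it is at least $c(x_1-\tau)$ for $x\in\Om\cap H_\tau$ and $y\in B^*$. By convexity, $E(u)-E(u-\varphi)\le\langle\Lo u,\varphi\rangle$. Hence, for $\tau$ near $\tau_0$,
\begin{equation}\label{plane}
c\int(x_1-\tau)\,\omega_\tau\le\int_{\{\omega_\tau>0\}}\big(f_\la(u)-f_\la(u_\tau)\big)\omega_\tau\le C\int\omega_\tau^2 .
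\end{equation}
The last inequality holds because $f_\la'$ is bounded above on $(0,\|u\|_\infty]$.

\step{Step 2: Moving the plane.}
If $\tau$ is close to $R_0$, then $u\le t_\la$ on $H_\tau$. The middle term of \eqref{plane} is then nonpositive, so $\omega_\tau=0$.

Now let $\tau_0<R_0$ be the infimum of those $\tau>0$ for which $\omega_{\tau'}=0$ for all $\tau'\ge\tau$. Suppose that $\tau_0>0$. By continuity, $\omega_{\tau_0}=0$. For $x=(x_1,x')\in\overline\Om$ with $x_1>\tau$ we have
\[
\frac{u(x)-u(x^\tau)}{x_1-\tau}=\int_{-1}^1\partial_1u\big(\tau+\theta(x_1-\tau),x'\big)\,d\theta .
\]
Since $u\in C^1(\overline\Om)$, the right-hand side is continuous on the compact set $\{(x,\tau):x\in\overline\Om,\ 0\le\tau\le x_1\}$. It is nonpositive for $\tau=\tau_0$. Therefore $\omega_\tau\le o(1)(x_1-\tau)$ uniformly on $H_\tau$ as $\tau\to\tau_0$. By \eqref{plane}, $\omega_\tau=0$ for all $\tau$ near $\tau_0$. This contradicts the definition of $\tau_0$.
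\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpoh}(b)]
Write $w=w_k$ and $z=(k-u)^+$, so that $u=k+w-z$. For $t>1$ set
\[
w^t(x)=t^\beta w(tx),\qquad u^t=k+w^t-z\in\X .
\]
By part (a), $\{w^t>0\}\subset\{w>0\}\subset\{z=0\}$. Consequently
\[
E(u^t)=E(w^t)+E(z)+\frac2q\iint\Xi\big(w^t(x),z(y)\big)\,d\nu,\qquad\Xi(A,B)=(A+B)^q-A^q-B^q,
\]
and the same formula holds for $t=1$.

The function $\Xi\ge0$ is $q$-homogeneous and nondecreasing in $B$. By part (a) again, $z(y)\le t^\beta z(ty)$. A change of variables therefore gives
\[
\iint\Xi\big(w^t(x),z(y)\big)\,d\nu\le t^{q(\beta-b)}\iint\Xi\big(w(x),z(y)\big)\,d\nu\le\iint\Xi\big(w(x),z(y)\big)\,d\nu .
\]
Using the convexity of $E$ and the equation, we obtain
\[
\int f_\la(u)(w^t-w)\le E(u^t)-E(u)\le\frac{t^{p(\beta-a)}-1}p\|\nabla w\|_p^p+\frac{t^{q(\beta-b)}-1}q[w]^q .
\]
We divide by $t-1$ and let $t\downarrow1$. The quotients $(w^t-w)/(t-1)$ converge boundedly a.e.\ to $\beta w+x\cdot\nabla w$. They vanish outside $\{u>k\}$, and on that set $f_\la(u)$ is bounded.

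Let $F$ be a primitive of $f_\la$. Then $f_\la(u)\nabla w=\nabla\big(F(k+w)-F(k)\big)$, and an integration by parts yields
\[
(a-\beta)\|\nabla w\|_p^p+(b-\beta)[w]^q\le\int_{\{u>k\}}\Big(N\big(F(u)-F(k)\big)-\beta f_\la(u)(u-k)\Big).
\]
Since $N=\beta(r+1)$, the power term contributes $\beta k(u^r-k^r)$ to the integrand. The singular term contributes at most $N\la k^{-\delta}w$.
\end{proof}

For the rest of the section, $r=r^*$, condition \eqref{Hyp} fails, and $u$ is any solution with $\la\le1$. \emph{All constants are independent of $u$ and $\la$.} There are two cases, for which we use a common notation:
\[
\begin{array}{lllll}
\text{Case I:}&0<q(b-a)\le a,&\mathcal E_k=[w_k]^q,&\ell=q,&\sigma=q_s^*;\\[1mm]
\text{Case II:}&a>b,&\mathcal E_k=\|\nabla w_k\|_p^p,&\ell=p,&\sigma=p^*.
\end{array}
\]
In both cases $\mathcal E_k$ is nonincreasing in $k$, and $\|w_k\|_\ell^\ell+\|w_k\|_\sigma^\ell\le C\mathcal E_k$. The left-hand side in Theorem \ref{Tpoh}(b) equals $|a-b|\,\mathcal E_k$.

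\begin{lemma}\label{univ}
We have $u(x)\le C|x|^{-\beta}$.
\end{lemma}

\begin{proof}
Let $M=\max|x|^\beta u(x)$ be attained at $|x|=R\in(0,R_0)$, and put $A=MR^{-\beta}$. Then $A\le u\le2^\beta A$ for $R/2\le|x|\le R$. Apply Lemma \ref{obst} to a cut-off function $\zeta$ supported in $B_R$ and equal to $2^{\beta+1}A$ on $B_{3R/4}$. By \eqref{cut},
\[
A^{r+1}R^N\le C\big(A^pR^{N-p}+A^qR^{N-sq}\big).
\]
This says that $M^{r+1}\le C(M^pR^{p(a-\beta)}+M^qR^{q(b-\beta)})\le C(M^p+M^q)$. Since $r+1>\max\{p,q\}$, it follows that $M\le C$.
\end{proof}

The next lemma is where the failure of \eqref{Hyp} is used in full.

\begin{lemma}\label{mass}
We have $\displaystyle\mu:=\int_{\{u>1\}}u^r\le C\mathcal E_{1/2}$.
\end{lemma}

\begin{proof}
\textbf{\textit{Case I.}} Here $\beta=a$, and $q(b-a)\le a$ is equivalent to $(r-q)a\le sq$. On $\{u>1\}$ we thus have $u^{r-q}\le C|x|^{-sq}$. This follows from Lemma \ref{univ} if $r>q$, and it is trivial if $r\le q$. Also $u\le2w_{1/2}$ on that set. The fractional Hardy inequality \cite{FS}, which is valid since $sq<N$, gives
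\[
\mu\le C\int\frac{w_{1/2}^q}{|x|^{sq}}\le C[w_{1/2}]^q .
\]

\step{Case II.}
We may assume $\mu>0$. By monotonicity and the Sobolev inequality, $w_{1/2}(x)\le C\mathcal E_{1/2}^{1/p}|x|^{-a}$. Hence, if $R=C_1\mathcal E_{1/2}^{1/(N-p)}$ with $C_1$ large, then
\begin{equation}\label{decay}
u(x)\le\tfrac12+\tfrac12(R/|x|)^a .
\end{equation}
We must show that $\mu\le CR^{N-p}$. If $4R\ge R_0$, this follows from Lemma \ref{univ}, because $r\beta<N$. So let $4R<R_0$. Since $p>sq$, we have $R^{N-sq}\le CR^{N-p}$.

Let $\eta\in(0,\frac12)$ and $T=\eta^{-a}$. By \eqref{decay}, $u\le1$ outside $B_R$ and $u\le T$ outside $B_{\eta R}$. Take standard cut-off functions $0\le\phi\le1$ and $0\le\zeta\le T$ such that
\begin{itemize}
\item $\phi=1$ on $B_R$ and $\phi=0$ outside $B_{2R}$;
\item $\zeta=T$ on $B_{3R}$ and $\zeta=0$ outside $B_{4R}$.
\end{itemize}
We decompose
\[
u=v+z_1+z_2,\qquad v=\min\{u,\zeta\},\quad z_1=(u-T)^+,\quad z_2=\min\{u,T\}-v.
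\]
By Lemma \ref{obst} and \eqref{cut}, $E(v)+E(\phi)\le C_\eta R^{N-p}$. Since $u=v$ on $B_{2R}\setminus B_R$, testing the equation with $\phi$ gives
\[
\mu\le\int|\nabla v|^{p-1}|\nabla\phi|+C\iint\big(|Dv|^{q-1}+|Dz_1|^{q-1}+|Dz_2|^{q-1}\big)|D\phi|\,d\nu .
\]
By Young's inequality, the terms containing $v$ are at most $C_\eta R^{N-p}$. The term containing $z_2$ involves only pairs with one point in $B_{2R}$ and the other outside $B_{3R}$. Since $0\le z_2\le T$, it is at most $C_\eta R^{N-sq}$. The term containing $z_1$ involves only pairs with one point in $B_{\eta R}$ and the other outside $B_R$. Since $z_1\le w_1$, we obtain
\begin{equation}\label{flux}
\mu\le C_\eta R^{N-p}+CR^{-sq}\int_{B_{\eta R}}w_1^{q-1},
\end{equation}
where $C$ does not depend on $\eta$.

For $\theta>0$, inequality \eqref{trunc} and $\la\le1$ give
\[
[\min\{w_1,\theta\}]^q\le\theta\int_{\{u>1\}}f_\la(u)\le2\theta\mu .
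\]
Take $\theta=w_1(x)$. Then $\min\{w_1,\theta\}=\theta$ on $B_{|x|}$, and the fractional Sobolev inequality yields $w_1(x)^{q-1}\le C\mu|x|^{sq-N}$. The last term of \eqref{flux} is therefore at most $C\eta^{sq}\mu$. We fix $\eta$ small and absorb it into the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tuniq}]
Let $K=t_\la/2$, with $\la$ so small that $K\le\frac14$, and let $k\in[K,2K]$. Then $\la k^{-\delta}\le Ck^r$, and Theorem \ref{Tpoh}(b) gives
\[
\mathcal E_k\le C\int_{\{u>k\}}\big(ku^r+k^rw_k\big).
\]
Put $\theta=\min\{1,r+1-\ell\}>0$. We estimate the integrand in three regions.
\begin{itemize}
\item On $\{k<u\le2k\}$, it is at most $Ck^{r+1}$.
\item On $\{u>2k\}$ we have $w_k\ge u/2\ge k$, so $k^rw_k\le k^\theta w_k^\ell$. If in addition $u\le1$, then $ku^r\le Ck^\theta w_k^\ell$.
\item On $\{u>1\}$, Lemma \ref{mass} bounds the integral of $ku^r$ by $Ck\,\mathcal E_{1/2}\le Ck\,\mathcal E_k$.
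\end{itemize}
Altogether,
\[
\mathcal E_k\le Ck^\theta\mathcal E_k+Ck^{r+1}|\{u>k\}| .
\]
For small $\la$ the first term on the right is absorbed, and we get
\[
\|w_k\|_\sigma\le CK^{(r+1)/\ell}|\{u>k\}|^{1/\ell}\qquad\text{for all }k\in[K,2K].
\]
We apply Lemma \ref{stamp} with $\gamma=\sigma/\ell$. Since $r+1>\ell$, its smallness condition holds for all $\la$ below some $\la_0\in(0,\Lambda)$ that does not depend on $u$. Hence \emph{every} solution satisfies $u\le2K=t_\la$ when $\la<\la_0$.

If $u_1$ and $u_2$ are two solutions, then, since $f_\la$ is decreasing on $(0,t_\la]$,
\[
\langle\Lo u_1-\Lo u_2,u_1-u_2\rangle=\int_\Om\big(f_\la(u_1)-f_\la(u_2)\big)(u_1-u_2)\le0 .
\]
So $u_1=u_2$. A solution exists by Lemma \ref{Lambda}.
\end{proof}

\appendix

\section{Ground states of the limit problem}\label{AppA}

\begin{proof}[Proof of Proposition \ref{ground} for $\kappa=1$]
Set
\[
\mathcal N(v)=\langle I'(v),v\rangle,\qquad\Phi(v)=\Big(\frac1p-\frac1{p^*}\Big)\|\nabla v\|_p^p+\Big(\frac1q-\frac1{p^*}\Big)[v]^q .
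\]
The maximum point of $t\mapsto I(tv)$ is at most $1$ exactly when $\mathcal N(v)\le0$. Moreover, $I=\Phi$ on $\{\mathcal N=0\}$. Thus
\begin{equation}\label{neh}
c_\infty=\inf\{\Phi(v):v\in\mathcal D\setminus\{0\},\ \mathcal N(v)\le0\}.
\end{equation}
Symmetric decreasing rearrangement does not increase $\|\nabla v\|_p$ or $[v]$; see \cite{AL}. We may therefore take a minimizing sequence $(v_n)$ of nonnegative, radial, nonincreasing functions. It is bounded in $\mathcal D$.

From $\mathcal N(v_n)\le0$ and the Sobolev inequality we get $\|v_n\|_{p^*}\ge c$. By Hardy's inequality,
\[
\|v_n\|_{p^*}^{p^*}\le\big(\sup|x|^av_n\big)^{p^*-p}\int\frac{v_n^p}{|x|^p}\le C\big(\sup|x|^av_n\big)^{p^*-p}.
\]
After dilations we may thus assume that $v_n\ge c$ on $B_1$. Along a subsequence, $v_n$ converges weakly and a.e.\ to a radial nonincreasing function $U\ne0$.

Suppose that $\mathcal N(U)>0$. For $\eta\in(0,1)$ and $t\ge0$ put
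\[
G(t)=\min\{(t-\eta)^+,1/\eta\},\qquad Q(t)=t-G(t),\qquad\chi(t)=t^{p^*}-G(t)^{p^*}-Q(t)^{p^*}.
\]
Since $G$ and $Q$ are nondecreasing,
\[
\Phi(v_n)\ge\Phi(G(v_n))+\Phi(Q(v_n)),\qquad\mathcal N(v_n)\ge\mathcal N(G(v_n))+\mathcal N(Q(v_n))-\int\chi(v_n).
\]
The sets $\{v_n>\eta\}$ lie in a fixed ball, and $0\le\chi(t)\le C_\eta t^{p^*-1}\mathbf 1_{\{t>\eta\}}$. By Vitali's theorem, $G(v_n)\to G(U)$ in $L^{p^*}$ and $\int\chi(v_n)\to\int\chi(U)$. Lower semicontinuity then gives
\[
\limsup_{n\to\infty}\mathcal N(Q(v_n))\le-\mathcal N(G(U))+\int\chi(U).
\]
By dominated convergence, the right-hand side tends to $-\mathcal N(U)<0$ as $\eta\to0$. For small $\eta$ and large $n$, the function $Q(v_n)$ is therefore admissible in \eqref{neh}. This gives $c_\infty\ge\Phi(G(U))+c_\infty$, which is impossible since $G(U)\ne0$.

Hence $\mathcal N(U)\le0$, and $U$ is a minimizer in \eqref{neh}. In fact $\mathcal N(U)=0$, since otherwise $tU$ with $t<1$ close to $1$ would be admissible with a smaller value of $\Phi$. So $U$ minimizes $I$ on $\{\mathcal N=0\}\setminus\{0\}$. Finally,
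\[
\langle\mathcal N'(U),U\rangle=(p-p^*)\|\nabla U\|_p^p+(q-p^*)[U]^q<0 .
\]
The Lagrange multiplier therefore vanishes, and $I'(U)=0$.
\end{proof}

\section{$L^\infty$-regularity}\label{AppB}

For a function $u$, write $A_k=\{u>k\}$ and $w_k=(u-k)^+$. Since $(k'-k)|A_{k'}|^{1/\sigma}\le\|w_k\|_\sigma$ for $k'>k$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} takes the following form.

\begin{lemma}\label{stamp}
Let $\sigma,\gamma>1$ and $K,M>0$. Suppose that $\|w_k\|_\sigma\le M|A_k|^{\gamma/\sigma}$ for all $k\in[K,2K]$, and that
\[
2^{\gamma/(\gamma-1)}M|A_K|^{(\gamma-1)/\sigma}\le K.
\]
Then $u\le2K$ a.e.
\end{lemma}

\begin{lemma}\label{bdd}
\textup{(a)} Every solution of \eqref{P} is bounded.

\textup{(b)} We have $\|\ul_\la\|_\infty\le C\la^{1/(p-1+\delta)}$, with $C$ independent of $\la$.
\end{lemma}

\begin{proof}
(a) Let $K$ be large and $k\in[K,2K]$, so that $f_\la(u)\le2u^r$ on $A_k$. By \eqref{sob} and \eqref{trunc},
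\[
\|w_k\|_{r+1}^m\le C\int u^rw_k\le C\|w_k\|_{r+1}^{r+1}+CK^r\|w_k\|_{r+1}|A_k|^{r/(r+1)} .
\]
Since $\|w_K\|_{r+1}\to0$ as $K\to\infty$, the first term on the right can be absorbed. Thus
\[
\|w_k\|_{r+1}\le CK^\gamma|A_k|^{\gamma/(r+1)},\qquad\gamma=\frac r{m-1}>1 .
\]
Because $u\in L^{r+1}$, we have $K|A_K|^{1/(r+1)}\to0$. So Lemma \ref{stamp} applies for large $K$.

(b) Fix $\sigma\in(p,p^*)$ and take $u=\ul_\la$. For $k\ge K$,
\[
\|w_k\|_\sigma^p\le C\la K^{-\delta}\|w_k\|_\sigma|A_k|^{1-1/\sigma}.
\]
Lemma \ref{stamp} applies with $\gamma=\frac{\sigma-1}{p-1}$ and $M=C(\la K^{-\delta})^{1/(p-1)}$, provided $K$ is a large multiple of $\la^{1/(p-1+\delta)}$.
\end{proof}

\end{document}
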